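\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\tS}{\widetilde S}
\newcommand{\tG}{\widetilde G}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hU}{\widehat U}
\newcommand{\cB}{\mathcal B}

\title{A ballot theorem for arbitrary real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put $n$ real numbers with sum $k>0$ in a uniformly random order. If they all equal $\pm1$, the ballot theorem says that the partial sums are all positive with probability $k/n$. Addario-Berry and Reed asked for which other collections of numbers this probability has order $k/n$.

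We determine its order for every collection. Up to universal constant factors it equals $k/(n\,\bE[H\wedge k])$, where $H$ is the first ladder height of the random walk obtained by drawing the numbers with replacement. We also treat an arbitrary starting point, and we give an asymptotically exact formula when the endpoints are small compared with the fluctuations of the path. As an application we characterize the regularity of the half-line for processes with exchangeable increments. The proof trades the ballot event for a ladder renewal mass, as in Caravenna's local limit theorem, and then passes to sampling with replacement one time scale after another.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The ballot problem}
Let $x_1,\dots,x_n$ be real numbers with sum $k$, arranged in a uniformly random order, and let $S_j$ be the sum of the first $j$ of them. For $k>0$, the ballot problem asks for the probability that $S_1,\dots,S_n$ are all positive. Bertrand \cite{Ber} found the value $k/n$ when every $x_i$ is $\pm1$. The same value holds whenever the $x_i$ are integers not exceeding $1$, see Tak\'acs \cite{Tak}. The later history is told in \cite{ABR2}.

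\smallskip

Once upward jumps of different sizes are allowed, the available estimates concern a random walk with a fixed step law, conditioned on its endpoint. Addario-Berry and Reed \cite{ABR1} obtained the order $k/n$ for centered steps of finite variance and $k=O(\sqrt n)$. Exact asymptotics in domains of attraction follow from the local limit theorems of \cite{Car,VW,Don,CC}; see \cite{DW} for a recent account. These results average over the collection of steps, and they do not apply to a prescribed one.

In \cite[\S1]{ABR1} it is asked which conditions on the collection $\{x_1,\dots,x_n\}$ itself ensure the order $k/n$, and examples are described in which the order is different. We answer this question by finding the order in all cases.

\smallskip

Let $\tS$ be the random walk whose steps are drawn uniformly from $x_1,\dots,x_n$ \emph{with} replacement. For $k>0$ it drifts to $+\infty$, and we denote by $H$ its first strictly positive value. The letters $c,C$ stand for positive universal constants, and $f\asymp g$ means $cg\le f\le Cg$.

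\begin{theorem}\label{th:ballot}
For all $n\ge1$ and all real $x_1,\dots,x_n$ with sum $k>0$,
\[
\bP(S_1>0,\dots,S_n>0)\;\asymp\;\frac{k}{n\,\bE[H\wedge k]}\,.
\]
\end{theorem}

Along a sequence of collections, the ballot probability therefore has order $k/n$ \emph{if and only if} $\bE[H\wedge k]$ stays bounded away from $0$ and $\infty$. In the case of Tak\'acs one has $H=1$. Here is a sufficient condition that can be read off the numbers directly.

\begin{corollary}\label{cor:moment}
Suppose that $\sum x_i^2\le Kn$, $\sum|x_i|\ge n/K$ and $k\ge1/K$. Then the ballot probability lies between two positive multiples of $k/n$, with constants depending only on $K$.
\end{corollary}

The restriction $k=O(\sqrt n)$ is not needed here.

\smallskip

Our starting point is the idea behind Caravenna's local limit theorem \cite{Car}. There an identity of Alili and Doney \cite{AD} expresses the law of a walk conditioned to stay positive as a mixture of unconditioned laws, against the renewal measure of the ladder variables. The unconditioned piece then takes care of the constraint on the endpoint.

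For a prescribed collection, that piece consists of the numbers not yet drawn, and it leads to the right endpoint automatically. Only the renewal mass is left. The new step is to show that this mass is insensitive to whether one samples with or without replacement. The two sampling schemes are typically far apart in total variation, so we compare them one time scale at a time.

\subsection{An arbitrary starting point}
From now on $k$ may have any sign. Fix $a\ge0$ such that $b:=a+k>0$, and set
\[
p:=\bP(a+S_j>0\ \text{ for }1\le j\le n).
\]
Let $\gamma$ be independent of $\tS$, with $\bP(\gamma\ge j)=(n/(n+1))^j$ for $j\ge0$.

\begin{theorem}\label{th:main}
For all $n$, $x_1,\dots,x_n$ and $a$ as above,
\begin{align}
p&\;\asymp\;\bP(\tS_j>-a\text{ for }1\le j\le\gamma)\;\bP(\tS_j<b\text{ for }1\le j\le\gamma)\label{eq:product}\\
&\;\asymp\;\frac1n\exp\bigg(\sum_{j=1}^n\frac1j\,\bP(-a<\tS_j<b)\bigg).\label{eq:series}
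\end{align}
\end{theorem}

A product of two survival probabilities, as in \eqref{eq:product}, is familiar from Dirichlet heat kernel estimates for unimodal L\'evy processes under scaling assumptions \cite{BGR}. Here there is no assumption. Since the constants are universal, the theorem applies to any exchangeable random vector after conditioning on the unordered collection of its entries.

\begin{rem}\rm
One example of \cite[\S3]{ABR1} consists of about $n^{1/4}$ numbers $\pm\sqrt n$, with sum $k=\sqrt n$, and otherwise of equally many $+1$'s and $-1$'s. The bound $O(n^{-5/8})$ is derived there heuristically, and it is proved up to logarithms for a related random walk. In this example $\bP(0<\tS_j<k)$ equals $\frac12+O(j^{-1/2}+jn^{-3/4})$ for $j\le n^{3/4}$, and it is $O(n^{3/8}j^{-1/2})$ for larger $j$ by \eqref{eq:KR} below. So \eqref{eq:series} gives exactly the order $n^{-5/8}$.
\end{rem}

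\subsection{Sharp asymptotics}
Let $U(b)$ be the expected number of strict ascending ladder heights of $\tS$ in $[0,b)$, the initial height $0$ included, and put
\[
\hU(a):=1+\sum_{j\ge1}\bP\Big(\tS_j=\min_{0\le i\le j}\tS_i>-a\Big),\qquad
V:=\sum_{i=1}^n\min\Big(1,\frac{x_i^2}{(a+b)^2}\Big).
\]
The quantity $V$ is large when the path fluctuates on a scale much larger than $a+b$.

\begin{theorem}\label{th:sharp}
If $V\ge1$, then
\[
\bigg|\frac{n\,p}{\hU(a)\,U(b)}-1\bigg|\le C\,V^{-1/15}.
\]
\end{theorem}

The expression $\hU(a)U(b)/n$ is the one known for bridges of asymptotically stable walks \cite{VW,Don,CC}. Theorem~\ref{th:sharp} shows that it remains correct for a deterministic collection, without any limit law. We have not tried to optimize the exponent.

\subsection{Processes with exchangeable increments}
Let $\alpha\in\R$, $\sigma\ge0$ and $\sum\beta_i^2<\infty$, and consider
\begin{align*}
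X_t&=\alpha t+\sigma W^\circ_t+\sum_i\beta_i\big(\ind_{(\xi_i\le t)}-t\big), &&0\le t\le1,\\
Y_t&=\alpha t+\sigma W_t+\sum_i\beta_i\big(N_i(t)-t\big), &&t\ge0.
\end{align*}
Here $W^\circ$ is a Brownian bridge, $W$ is a Brownian motion, the $\xi_i$ are uniform on $[0,1]$, the $N_i$ are Poisson processes of rate one, and all are independent. Processes with exchangeable increments on $[0,1]$ are mixtures of processes of the form $X$ \cite{Kal}, while $Y$ is a L\'evy process. Let $\zeta$ be an independent exponential time of mean one.

\begin{theorem}\label{th:EI}
If $a>0$ and $b=a+\alpha>0$, then
\begin{equation}\label{eq:EI}
\bP\Big(\inf_{[0,1]}X>-a\Big)\asymp\bP\Big(\inf_{[0,\zeta]}Y>-a\Big)\,\bP\Big(\sup_{[0,\zeta]}Y<b\Big).
\end{equation}
Moreover, the probability of taking negative values at arbitrarily small times is the same for $X$ and for $Y$, and it is $0$ or $1$.
\end{theorem}

In the case of infinite variation, Rogozin's theorem \cite{Rog} shows that this probability is $1$. For $X$ this recovers the regularity proved by Angtuncio Hern\'andez and Uribe Bravo \cite{AU}.

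The theorem also decides the case of finite variation without drift, for which we know of no earlier criterion. Suppose that $\sigma=0$, $\sum|\beta_i|<\infty$ and $\alpha=\sum\beta_i$, with infinitely many $\beta_i$ of each sign. Then Bertoin's test \cite{Bto} shows that $X$ becomes negative immediately if and only if
\[
\sum_{i:\,\beta_i<0}\frac{|\beta_i|}{\sum_{j:\,\beta_j>0}\min(\beta_j,|\beta_i|)}=\infty .
\]

\subsection{Outline of the paper}
Section~\ref{sec:fluct} collects the tools from fluctuation theory, analyzes the walk $\tS$, and deduces Theorems~\ref{th:ballot} and~\ref{th:EI} from Theorem~\ref{th:main}. Theorems~\ref{th:main} and~\ref{th:sharp} are proved together, in two parts. Section~\ref{sec:first} writes $p$ as a renewal mass and shows that a small sample is little affected by earlier draws. Section~\ref{sec:second} carries out the replacement. A concentration inequality and the proof of Corollary~\ref{cor:moment} are in the appendices.

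\section{Fluctuation theory and first consequences}\label{sec:fluct}

\subsection{Cycles}
Call a finite family of real numbers \emph{admissible} if each of its nonempty subfamilies has sum in $(-a,b)$. The empty family is admissible, and so is every subfamily of an admissible family. For a path $w$ with $w_0=0$, let $E_j$ be the event
\[
w_i>-a\ \text{ for }1\le i\le j,\qquad w_j-\min_{0\le i\le j}w_i<b .
\]
We write $g_j$ and $\tilde g_j$ for the probability of $E_j$ when $w=S$ and $w=\tS$ respectively.

The next lemma restates identities of Sparre Andersen \cite{SA} and Spitzer \cite{Spi}; see \cite{BZ} for a recent multidimensional version. In it, $a\ge0$ and $b\in(0,\infty]$ are arbitrary.

\begin{lemma}\label{lem:cycles}
Let $w$ be the path of partial sums of $j$ given numbers, taken in uniformly random order. Let $y_1,\dots,y_r$ be the sums of these numbers over the cycles of a uniform permutation of their indices. Then $\bP(E_j)$ is the probability that $(y_1,\dots,y_r)$ is admissible.
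\end{lemma}

\begin{proof}
Spitzer's combinatorial lemma states that $-\min_{0\le i\le j}w_i$ has the law of $\sum y_l^-$. Since $w_j=\sum y_l$ is deterministic, the pair $(-\min w,\,w_j-\min w)$ has the law of $(\sum y_l^-,\sum y_l^+)$. This proves the claim for $a>0$.

For $a=0$, subtract a small $\varepsilon>0$ from each number and compare the probabilities of the value $0$ in Spitzer's lemma. We get $\bP(w_i>0\text{ for }1\le i\le j)=\bP(y_l>0\text{ for all }l)$. On both events the remaining condition is $w_j<b$.
\end{proof}

\subsection{Blocks and stick-breaking}
Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$. The \emph{block} of an interval is the set of indices $i$ for which $\xi_i$ falls in it. A \emph{Poisson block} of length $\ell$ is a multiset containing each index an independent Poisson$(\ell)$ number of times. The sum of a block $B$ is $s(B):=\sum_{i\in B}x_i$, counted with multiplicity. A collection of blocks is admissible if the sums of its \emph{nonempty} members form an admissible family.

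Break $[0,t]$ into sticks by cutting it at $tu_1,\,tu_1u_2,\dots$, where the $u_i$ are independent and uniform on $[0,1]$. We use two classical facts \cite[Ch.~2--4]{Pit}, which also underlie the theory of concave majorants of random walks \cite{AP}.
\begin{itemize}
\item[(S1)] The sticks partition $j$ independent uniform points of $[0,t]$ like the cycles of a uniform permutation.
\item[(S2)] The sum $T$ of the points of a Poisson process of intensity $e^{-\ell}\dd\ell/\ell$ on $(0,\infty)$ is exponential of mean one. Given $T=t$, the points are distributed as the lengths of the sticks of $[0,t]$.
\end{itemize}
Define, for $t\le1$ and $t<\infty$ respectively,
\[
G(t):=\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}g_j,\qquad \tG(t):=\sum_{j\ge0}e^{-nt}\frac{(nt)^j}{j!}\,\tilde g_j .
\]
By (S1) and Lemma~\ref{lem:cycles}, $G(t)$ is the probability that the blocks of the sticks of $[0,t]$ are admissible. Likewise, $\tG(t)$ is the probability that independent Poisson blocks with the lengths of these sticks are admissible. Set
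\[
A(t):=\int_0^tG(r)\,\dd r,\qquad \tA(t):=\int_0^t\tG(r)\,\dd r,\qquad \Phi(q):=\int_0^\infty e^{-qt}\,\tG(t)\,\dd t,
\]
and let $\tQ(\ell)$ be the probability that a Poisson block of length $\ell$ has sum in $[-a,b]$.

Removing the first stick leaves a stick-breaking of $[0,tu_1]$ and preserves admissibility. Hence
\begin{equation}\label{eq:remove}
t\,G(t)\le A(t),\qquad t\,\tG(t)\le\int_0^t\tG(r)\,\tQ(t-r)\,\dd r\le\tA(t).
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
A(t)/t\quad\text{and}\quad\tA(t)/t\quad\text{are nonincreasing.}
\end{equation}

\subsection{Two classical inequalities}
The first is the Kolmogorov--Rogozin inequality, in the form given by Esseen \cite{Ess}. For independent real variables $Z_i$ with independent copies $Z_i'$, and for $\lambda>0$,
\begin{equation}\label{eq:KR}
\sup_y\bP\Big(y\le\sum Z_i\le y+\lambda\Big)\le C\Big(\sum\bE\min\big(1,(Z_i-Z_i')^2/\lambda^2\big)\Big)^{-1/2}.
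\end{equation}
Let $B$ be the block of an interval of length $\ell$, and let $\tB$ be a Poisson block of length $\ell$. Apply \eqref{eq:KR} with $\lambda=a+b$, splitting $\tB$ into many short independent blocks. This gives
\begin{equation}\label{eq:Q}
\bP(-a\le s(B)\le b)\le\frac C{\sqrt{\ell(1-\ell)V}},\qquad \tQ(\ell)\le\frac C{\sqrt{\ell V}} .
\end{equation}

The second is the approximation of sums of rarely nonzero variables by their accompanying compound Poisson law. For all $n$ and all real $x_1,\dots,x_n$,
\begin{equation}\label{eq:Zai}
\sup_y\big|\bP(s(B)\le y)-\bP(s(\tB)\le y)\big|\le C\ell .
\end{equation}
This is a theorem of Zaitsev \cite{Zai}. The earlier bound $C\ell^{1/3}$ of Le Cam \cite{LC} would be enough for us. Taking all $x_i=1$ in \eqref{eq:Zai} also gives $|\bP(B=\emptyset)-\bP(\tB=\emptyset)|\le C\ell$.

\subsection{The walk with replacement}
Parts (i)--(iii) of the next lemma belong to classical Wiener--Hopf theory \cite[Ch.~XII]{Fel}; for (ii) compare \cite{GOT}. We include the proof in order to see that the constants are universal.

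\begin{lemma}\label{lem:iid}\leavevmode
\begin{itemize}
\item[(i)] $\Phi(1)$ equals the right side of \eqref{eq:product}.
\item[(ii)] $\Phi(1)$ is comparable to the right side of \eqref{eq:series}.
\item[(iii)] $\Phi(0)=\hU(a)U(b)/n$.
\item[(iv)] $\displaystyle\Phi(1)\le\Phi(0)\le\Phi(1)\exp\Big(\int_0^\infty\frac{1-e^{-\ell}}{\ell}\,\tQ(\ell)\,\dd\ell\Big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Attach independent Poisson blocks to the points of the process in (S2). Their total size has the law of $\gamma$, and they are admissible with probability $\Phi(1)$. With $z=n/(n+1)$, the sums of the nonempty blocks form a Poisson process of intensity
\[
\nu=\sum_{j\ge1}\frac{z^j}j\,\bP(\tS_j\in\cdot\,).
\]
Admissibility means two things: the positive points add up to less than $b$, and every nonempty family of nonpositive points has sum greater than $-a$. These two events are independent.

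By Spitzer's lemma, the sum of the positive points has the law of $M:=\max_{0\le j\le\gamma}\tS_j$. By Lemma~\ref{lem:cycles} with $b=\infty$, the second event has the probability of the first factor in \eqref{eq:product}.

\smallskip

(ii) Since $M$ is a sum of a geometric number of independent ladder heights, the function
\[
\kappa(\lambda):=\frac1{\bE e^{-\lambda M}}=\exp\int_{(0,\infty)}(1-e^{-\lambda y})\,\nu(\dd y)
\]
is concave on $[0,\infty)$. Thus $\kappa'(\lambda)/\kappa(\lambda)\le1/\lambda$. The choice $\lambda=1/v$ gives $\int_{(0,v]}y\,\nu(\dd y)\le ev$ for all $v>0$.

It follows that $\nu((b/8,b])\le8e$. By Markov's inequality, it also follows that the points in $(0,b/8]$ add up to less than $b$ with probability at least $1/2$. Hence
\[
\tfrac12e^{-8e}\,e^{-\nu([b,\infty))}\le\bP(M<b)\le e^{-\nu([b,\infty))}.
\]
In the same way the other factor is comparable to $e^{-\nu((-\infty,-a])}$, with equality when $a=0$. To conclude, use $\sum_j|z^j-\ind_{(j\le n)}|/j\le C$ and $\sum_{j\le n}1/j=\log n+O(1)$.

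\smallskip

(iii) We have $n\Phi(0)=\sum_j\tilde g_j$. Split a path in $E_j$ at the last time it attains its minimum. Summing over the first part gives $\hU(a)$. Summing over the second gives $\sum_i\bP(\tS_1>0,\dots,\tS_i>0,\ \tS_i<b)$, which equals $U(b)$ by time reversal.

\smallskip

(iv) By \eqref{eq:remove}, $-\Phi'(q)\le\Phi(q)\int_0^\infty e^{-q\ell}\tQ(\ell)\,\dd\ell$ for $q>0$. Divide by $\Phi(q)$ and integrate over $q\in(0,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ballot}}
Take $a=0$ and $b=k$. We first check that the integral in Lemma~\ref{lem:iid}(iv) is at most $C$. If $V\ge1$, this follows from \eqref{eq:Q}. If $V<1$, then $\sum x_i^2<k^2$. The sum of a Poisson block of length $\ell$ then has mean $\ell k$ and variance less than $\ell k^2$, so $\tQ(\ell)\le\ell/(\ell-1)^2$ for $\ell>1$. This again bounds the integral.

Theorem~\ref{th:main} and Lemma~\ref{lem:iid} now give $p\asymp\Phi(1)\asymp\Phi(0)=U(k)/n$. Finally, $U(k)$ is the expected number of independent copies of $H\wedge k$ needed for their sum to reach $k$. By Wald's identity, $k\le U(k)\,\bE[H\wedge k]\le2k$.\qed

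\subsection{Proof of Theorem~\ref{th:EI}}
For $m\ge1$, take the collection made of $\beta_1,\dots,\beta_m$ and of $N$ copies of each of the two numbers $d\pm\sigma/\sqrt{2N}$, where $d=(\alpha-\sum_{i\le m}\beta_i)/(2N)$. Choose $N=N(m)\ge m$ so large that $Nd^2\to0$. The sum of the collection is $\alpha$, and $\sum x_i^2\delta_{x_i}$ converges weakly to $\sigma^2\delta_0+\sum\beta_i^2\delta_{\beta_i}$.

By Kallenberg's convergence criterion \cite[\S2]{Kal}, these two properties imply that $(S_{\lfloor nt\rfloor})_{t\le1}$ converges in law to $X$ in the Skorokhod topology. The walk $\tS$, run with a Poisson clock of rate $n$, converges to $Y$ because the characteristic exponents converge. The number of its steps up to time $\zeta$ has the law of $\gamma$. So \eqref{eq:product} yields \eqref{eq:EI} for all but countably many $a$, and then for all $a$ by left continuity.

\smallskip

For the second assertion, let $X'_t:=X_t+\beta_0\ind_{(\xi_0\le t)}$ and $Y'_t:=Y_t+\beta_0N_0(t)$, where $\beta_0>|\alpha|$. These processes have the same form as before, with $\alpha+\beta_0>0$ in place of $\alpha$, and they agree with $X$ and $Y$ near time $0$. Letting $a\downarrow0$ in \eqref{eq:EI}, we see that
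\begin{equation}\label{eq:iff}
\bP\Big(\inf_{[0,1]}X'\ge0\Big)>0\quad\Longleftrightarrow\quad\bP\Big(\inf_{[0,\zeta]}Y'\ge0\Big)>0 .
\end{equation}
Let $\pi_X$ and $\pi_Y$ be the probabilities that $X$ and $Y$ are nonnegative on some interval $[0,\varepsilon]$. Blumenthal's law gives $\pi_Y\in\{0,1\}$, and the right side of \eqref{eq:iff} holds exactly when $\pi_Y=1$.

If $\pi_X>0$, the left side of \eqref{eq:iff} holds for large $\beta_0$, because the extra jump may occur early. Hence $\pi_Y=1$.

Conversely, suppose that $\pi_Y=1$. Then $\pi_X>0$ by \eqref{eq:iff}, and $\sigma=0$ by \cite{Rog}. The event defining $\pi_X$ is then unaffected by changing finitely many of the $\xi_i$ within $(0,1]$. Kolmogorov's zero--one law gives $\pi_X=1$.\qed

\section{Proof of Theorems~\ref{th:main} and~\ref{th:sharp}: first part}\label{sec:first}

\subsection{The ballot probability as a renewal mass}

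\begin{proposition}\label{prop:identity}
We have $\displaystyle p=\frac1n\sum_{j=0}^{n-1}g_j$.
\end{proposition}

For $a=0$, time reversal shows that $\sum_{j<n}g_j$ is the expected number of ladder heights of $S$ in $[0,k)$. The proposition is then the identity of \cite{AD}, summed over the ladder index as in \cite[\S3.1]{Car}. The following proof covers all $a$.

\begin{proof}
By Lemma~\ref{lem:cycles} with $b=\infty$, $p$ is the probability that every nonempty union of cycles of a uniform permutation of $\{1,\dots,n\}$ has sum greater than $-a$.

Remove the cycle containing a uniformly chosen index. A union of cycles that includes the removed one has sum $k-y$, where $y$ is the sum over the complementary union. This sum exceeds $-a$ exactly when $y<b$, which is automatic if the complement is empty. So the event above occurs if and only if the sums of the remaining cycles are admissible.

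The number $j$ of remaining indices is uniform on $\{0,\dots,n-1\}$. Given $j$, they form a uniform subset carrying a uniform permutation. A second application of Lemma~\ref{lem:cycles} concludes the proof.
\end{proof}

Since $A(1)=(n+1)^{-1}\sum_{j\le n}g_j$ and $0\le g_n\le p$, we obtain from \eqref{eq:mono} that
\begin{equation}\label{eq:pA}
\frac n{n+1}\,p\le A(1)\le p,\qquad \theta A(1)\le A(\theta)\le A(1)\quad(0<\theta<1).
\end{equation}
The gain is that $A(\theta)$ involves only a part of the collection, and that the sum of this part is not prescribed. The fraction $1-\theta$ that is never drawn will keep the samples almost independent.

\subsection{A stability result for small samples}
Let $0<\ell<\rho\le1$. Let $R$ contain each index independently with probability $\rho$. Given $R$, let $B$ contain each element of $R$ independently with probability $\ell/\rho$. Unconditionally, $B$ is then distributed as the block of an interval of length $\ell$. Let $\tB$ be a Poisson block of length $\ell$.

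We say that a block \emph{fits} an interval $J$ if it is empty or has its sum in $J$. Put
\[
\Delta(R):=\sup_J\big|\bP(B\text{ fits }J\mid R)-\bP(\tB\text{ fits }J)\big|,
\]
where $J$ ranges over the open intervals contained in $(-a,b)$.

\begin{proposition}\label{prop:stable}
For every $u\ge\ell/(\rho-\ell)$,
\[
\bP\big(\Delta(R)>Cu^{1/3}\big)\le Cu^2,\qquad \bE\,\Delta(R)\le\frac C{\sqrt{\ell(1-\ell)V}} .
\]
\end{proposition}

\begin{proof}
A block that fits $J$ has its sum in $[-a,b]$, so the second bound follows from \eqref{eq:Q}.

For the first bound we may assume $u\le1$. In Appendix~\ref{app:conc} we show that, for every event $F$ determined by $B$,
\begin{equation}\label{eq:conc}
\bP\big(|\bP(F\mid R)-\bP(F)|>y\big)\le3e^{-y/\sqrt u}\qquad(y>0).
\end{equation}
Let $N=\lceil u^{-1/3}\rceil$, and let $z_r$ be the $(r/N)$-quantile of $s(B)$, for $1\le r<N$. Apply \eqref{eq:conc} with $y=u^{1/3}$ to the events $(s(B)\le z_r)$, $(s(B)<z_r)$ and $(B=\emptyset)$. Outside an event of probability at most $6N\exp(-u^{-1/6})\le Cu^2$, all their conditional probabilities are within $u^{1/3}$ of the unconditional ones. By monotonicity, the conditional and unconditional distribution functions of $s(B)$ then differ by at most $2u^{1/3}$ everywhere.

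The event that $B$ fits $J$ is $(s(B)\in J)$ if $0\in J$. Otherwise it is the disjoint union of this event and $(B=\emptyset)$. The claim therefore follows from \eqref{eq:Zai}, because $\ell\le u\le1$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:sharp}: second part}\label{sec:second}

\subsection{The interpolation}
Fix $\theta\in[1/2,1)$ and put $\eta:=1-\theta$. We compare $A(\theta)$ with $\tA(\theta)$ by a replacement scheme in the spirit of Lindeberg. Both quantities can be as small as $1/n$, so every error must be measured relative to the current probability.

Let $\Pi$ be a Poisson process of intensity $\dd\ell/\ell$ on $(0,1)$, and let $T$ be the sum of its points. For $t\in[0,1]$, we attach a block to each point on the event $(T<\theta)$, as follows.
\begin{itemize}
\item The points $\ell>t$ receive the blocks of disjoint subintervals of $[0,1]$ with these lengths. The positions of the intervals do not affect the law.
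\item The points $\ell\le t$ receive independent Poisson blocks of these lengths.
\end{itemize}
Let $P(t)$ be the probability that $T<\theta$ and that the resulting blocks are admissible. It is positive, since all blocks may be empty.

With respect to the process in (S2), the law of $\Pi$ has a density proportional to $e^T$ times the indicator that all points are less than $1$. Hence, for a universal constant $c_0>0$,
\begin{equation}\label{eq:ends}
P(0)=c_0A(\theta),\qquad P(1)=c_0\tA(\theta).
\end{equation}
The points in $(0,t]$ have expected total length $t$. With either kind of block, they therefore carry some index with probability at most $nt$. So $P$ is continuous at $0$.

\subsection{First step: changing one block}
Fix $0<r<t\le1$. The models defining $P(r)$ and $P(t)$ differ only in the treatment of the points in $(r,t]$. Their number is Poisson with mean $w:=\log(t/r)$. Thus $|P(r)-P(t)|\le w$, and $P$ is locally Lipschitz on $(0,1]$.

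Call the points in $(0,r]$ \emph{short} and those in $(t,1)$ \emph{long}. Let $\cB$ be the event that the short and long points together have total length less than $\theta$ and admissible blocks. Let $\cB_0\supset\cB$ be the same event for the short points alone. There is no point in $(r,t]$ with probability $e^{-w}$, and no long point with probability $t$. Hence
\begin{equation}\label{eq:relative}
\bP(\cB)\le e^wP(t),\qquad \bP(\cB_0)\le\frac{\bP(\cB)}t\le\frac{P(t)}r .
\end{equation}
The second bound is the crucial one: forgetting all constraints above the scale $t$ costs only a factor $1/t$, whatever $n$ is.

Suppose that $(r,t]$ contains exactly one point $\ell$, that the total length is less than $\theta$, and that $\cB$ occurs. Let $y_1,y_2,\dots$ be the sums of the nonempty short and long blocks. The full collection is admissible if and only if the block of $\ell$ fits the interval
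\[
J=\Big(-a+\sum y_i^-,\ b-\sum y_i^+\Big)\subset(-a,b).
\]
In the model defining $P(t)$, this block is a Poisson block.

To describe it in the other model, let $L$ be the total length of the long points, and let $R$ be the set of indices lying in no long block. Given $\Pi$, the set $R$ contains each index independently with probability $\rho:=1-L$. Given also all the short and long blocks, the block of $\ell$ contains each element of $R$ independently with probability $\ell/\rho$. This is the setting of Proposition~\ref{prop:stable}.

Write $\Delta_\ell$ for the corresponding variable $\Delta(R)$ on the event $(L+\ell<\theta)$, and set $\Delta_\ell:=0$ elsewhere. There are two or more points in $(r,t]$ with probability at most $w^2$, so we have shown that
\begin{equation}\label{eq:onepoint}
|P(r)-P(t)|\le w^2+\int_r^t\bE[\Delta_\ell\,\ind_{\cB}]\,\frac{\dd\ell}\ell .
\end{equation}

\subsection{Second step: a differential inequality}
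On the event $(L+\ell<\theta)$ we have $\rho-\ell>\eta$ and $1-\ell>\eta$. We may therefore apply Proposition~\ref{prop:stable}, conditionally on $L$, with $u=\ell/\eta$. The variable $\Delta_\ell$ is at most $1$, and it depends only on the long points and their blocks. In particular it is independent of $\cB_0$. This gives the two bounds
\begin{align*}
\bE[\Delta_\ell\ind_{\cB}]&\le C(\ell/\eta)^{1/3}\,\bP(\cB)+C(\ell/\eta)^2\,\bP(\cB_0),\\
\bE[\Delta_\ell\ind_{\cB}]&\le\bE[\Delta_\ell]\,\bP(\cB_0)\le C(\ell\eta V)^{-1/2}\,\bP(\cB_0).
\end{align*}
Insert them and \eqref{eq:relative} in \eqref{eq:onepoint}, divide by $t-r$, and let $r\uparrow t$. For almost every $t\in(0,1)$ we get
\begin{equation}\label{eq:ODE}
\frac{|P'(t)|}{P(t)}\le C\min\Big\{\eta^{-1/3}t^{-2/3}+\eta^{-2},\ \ (\eta V)^{-1/2}\,t^{-5/2}\Big\}.
\end{equation}

\subsection{Third step: proof of Theorem~\ref{th:main}}
Take $\theta=1/2$. The first bound in \eqref{eq:ODE} has integral at most $C$ over $(0,1)$. By \eqref{eq:ends}, it follows that $A(1/2)\asymp\tA(1/2)$. Together with \eqref{eq:pA} and \eqref{eq:mono}, this gives
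\[
p\asymp A(1/2)\asymp\tA(1/2)\asymp\tA(1).
\]
Moreover $\Phi(1)=\int_0^\infty e^{-t}\tA(t)\,\dd t$, and $\tA(t)\le\max(1,t)\,\tA(1)$ by \eqref{eq:mono}. Hence $e^{-1}\tA(1)\le\Phi(1)\le2\tA(1)$. So $p\asymp\Phi(1)$, and Lemma~\ref{lem:iid}(i)--(ii) completes the proof.\qed

\subsection{Fourth step: proof of Theorem~\ref{th:sharp}}
By Lemma~\ref{lem:iid}(iii), we must show that $p/\Phi(0)=1+O(V^{-1/15})$. Since $p\le C\Phi(1)\le C\Phi(0)$, we may assume that $V$ exceeds a large universal constant.

Take $\eta=V^{-1/15}$. Use the first bound in \eqref{eq:ODE} on $(0,\eta^4)$ and the second on $(\eta^4,1)$. This yields
\[
\Big|\log\frac{A(\theta)}{\tA(\theta)}\Big|\le C\eta+C\eta^{-13/2}V^{-1/2}\le C\eta .
\]
By \eqref{eq:pA} and $V\le n$, we also have $p=(1+O(\eta))A(\theta)$.

Finally, \eqref{eq:Q} and Lemma~\ref{lem:iid}(iv) show that $\Phi(0)\le\Phi(1)\exp(CV^{-1/2})<\infty$. Therefore
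\[
0\le\Phi(0)-\tA(\theta)\le\int_{1/2}^\infty\tG(t)\,\dd t\le\frac{\Phi(0)-\Phi(1)}{1-e^{-1/2}}\le CV^{-1/2}\,\Phi(0).
\]
These three estimates together give $p=(1+O(\eta))\Phi(0)$.\qed

\appendix

\section{A concentration inequality}\label{app:conc}
We prove \eqref{eq:conc}. Let $\delta=\ell/\rho$, so that $\delta/(1-\delta)\le u$. For a set of indices $D$, let $\psi(D)$ be the probability of $F$ when $B$ contains each element of $D$ independently with probability $\delta$.

Under this law, the variables $\chi_i=(\ind_{(i\in B)}-\delta)/\sqrt{\delta(1-\delta)}$, $i\in D$, are centered and orthonormal. Conditioning on whether $i\in B$ gives
\[
\psi(D)-\psi(D\setminus\{i\})=\sqrt{\frac\delta{1-\delta}}\;\bE[\ind_F\,\chi_i].
\]
Put $Z=\psi(R)=\bP(F\mid R)$ and $Z_i=\psi(R\setminus\{i\})$. Since $\ind_F$ has variance at most $1/4$, Bessel's inequality yields the deterministic bound
\[
\sum_{i=1}^n(Z-Z_i)^2\le u/4 .
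\]

We now use the standard passage from the Efron--Stein inequality to exponential moments \cite[Ch.~3]{BLM}. The variable $Z_i$ does not depend on whether $i\in R$. For $|\lambda|\le u^{-1/2}$ we have $|\lambda(Z-Z_i)|\le1/2$, and so
\[
\operatorname{Var}(e^{\lambda Z/2})\le\sum_i\bE\big(e^{\lambda Z/2}-e^{\lambda Z_i/2}\big)^2\le\frac{\lambda^2}4\,e^{1/2}\,\frac u4\,\bE e^{\lambda Z}\le\frac{\lambda^2u}8\,\bE e^{\lambda Z}.
\]
Thus $m(\lambda):=\bE e^{\lambda(Z-\bE Z)}$ satisfies $(1-\lambda^2u/8)\,m(\lambda)\le m(\lambda/2)^2$. Iterating, and using that $m(2^{-j}\lambda)^{2^j}\to1$, we find
\[
m(\pm u^{-1/2})\le\prod_{j\ge0}\big(1-4^{-j}/8\big)^{-2^j}\le e^{2/7}<3/2 .
\]
Markov's inequality now gives \eqref{eq:conc}.

\section{Proof of Corollary~\ref{cor:moment}}
In this appendix the constants may depend on $K$. Let $Z$ be a step of $\tS$, with mean $\mu=k/n>0$. By Theorem~\ref{th:ballot}, it suffices to show that $\bE[H\wedge k]\ge c$ and $\bE H\le C$.

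We have $\bE Z^+\ge1/(2K)$ and $\bE Z^2\le K$. The Paley--Zygmund inequality gives $\bP(Z\ge1/(4K))\ge c$. Hence $\bE[H\wedge k]\ge\bE[Z^+\wedge k]\ge c$.

For the upper bound, suppose first that $\bE Z^-\ge1/(4K)$. Then in the same way $\bP(Z\le-1/(8K))\ge c$. Each weak descending ladder step is therefore at least $1/(8K)$ in size with probability at least $c$, which gives $\hU(y)\le C(1+y)$. Decompose according to the last step before $\tS$ becomes positive, and use time reversal. With $Z$ independent of $\tS$,
\[
\bE H=\sum_{j\ge0}\bE\big[(\tS_j+Z)^+;\ \tS_1\le0,\dots,\tS_j\le0\big]=\bE\int_0^{Z^+}\hU(y)\,\dd y\le C .
\]

Suppose next that $\bE Z^-<1/(4K)$, so that $\mu>1/(2K)$. Truncate the steps from above at $m=4K^2$. This lowers their mean by at most $K/m\le\mu/2$, and it can only delay the first entrance into $(0,\infty)$. By Wald's identity for the truncated walk, this entrance time has mean at most $2m/\mu$. Wald's identity for $\tS$ then gives $\bE H\le2m$.\qed

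\end{document}
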